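\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pk}{\mathcal{P}^{\phi}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Packing measure of multiple points]{The packing measure of multiple points of operator semistable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60G17, 60J55, 28A78}
\keywords{Multiple points, packing measure, intersection local time, intersection exponent, operator semistable process}

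\begin{document}

\begin{abstract}
Luks and Xiao computed the Hausdorff dimension of the set $M_k$ of $k$-multiple points of a symmetric operator semistable L\'evy process. For processes with jumps we sharpen their formula to an integral test: the $\phi$-packing measure of $M_k$ is either zero or not $\sigma$-finite, and the test decides which. For anisotropic planar processes the test takes three forms, according as the dimension of $M_k$ is below, above or equal to one. We cover all cases of positive dimension except planar Jordan blocks with $\dim M_k\ge1$. The main step is a sharp estimate for the lower tail of the intersection local time.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec1}

The study of multiple points goes back to the work of Dvoretzky, Erd\H os and Kakutani \cite{DEK} on Brownian motion. Stable processes were treated by Taylor \cite{T1}, and criteria for general L\'evy processes can be found in \cite{KX,LRS}. Given a process $X$ in $\RR^d$ and an integer $k\ge2$, let $M_k$ be the set of points that $X$ visits at $k$ or more different times. This paper is concerned with the exact size of $M_k$, as measured by the packing measures $\Pk$.

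Let $X$ be a symmetric operator semistable L\'evy process. Thus the law of $X(1)$ is full, and $X(c\,\cdot)$ has the same law as $c^BX$ for some $c>1$ and some matrix $B$. Let $2\ge\alpha_1\ge\dots\ge\alpha_d$ be the reciprocals of the real parts of the eigenvalues of $B$, and put
$$
H=\alpha_1^{-1}+\dots+\alpha_d^{-1},\qquad \gamma=k-(k-1)H .
$$
Extending \cite{KMX,LX1,Sh}, Luks and Xiao \cite[Theorem 1]{LX2} proved that for $d=2$ and $\gamma>0$ the Hausdorff dimension of $M_k$ is almost surely
\begin{equation}\label{eq:D}
D=\min\{\alpha_1\gamma,\ 1+\alpha_2(\gamma-\alpha_1^{-1})\}.
\end{equation}
For $d\ne2$ we put $D=\alpha_1\gamma$; see \cite{KMX,LX1} for $d=3$. The dimension is positive only if $\gamma>0$. Luks and Xiao ask for finer information on $M_k$, including its packing dimension.

Packing measures of multiple points are known for Brownian motion. The planar case is due to Le Gall \cite{LG}. In $\RR^3$, M\"orters and Shieh \cite{MSh} found an integral test involving an intersection exponent. For stable processes there is Taylor's test for the range \cite{T2}, but we know of no such result for $M_k$ when $X$ has jumps, even if $X$ is isotropic stable.

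\emph{From now on we assume that $X$ is not Gaussian and that $0<\gamma<1$.} The inequality $\gamma<1$ means $H>1$ and is automatic for $d\ge2$. Under $\PP^*$, let $\ell$ be the intersection local time, viewed as a measure on $\RR^d$, of $k$ independent two-sided copies of $X$ which are at the origin at time $0$. Write $\ball(x,r)$ for the open Euclidean ball and set
$$
\theta_k(X)=\lim_{\eps\to0}\frac{\log\PP^*(\ell(\ball(0,1))\le\eps)}{\log\eps}.
$$
The limit exists by Theorem~\ref{th:tail} below. We distinguish three cases.
\begin{itemize}
\item[(I)] Either $\alpha_1\gamma<1$, or $\alpha_1=\alpha_d$ and $B$ is diagonalizable over $\mathbb C$. Let $\beta+1$ be the size of the largest Jordan block of $B$ whose eigenvalue has real part $1/\alpha_1$. Put $\phi_0(r)=r^D|\log r|^{-\beta D}$ and $\theta=\theta_k(X)$.
\item[(II)] $d=2$, $\alpha_1>\alpha_2$ and $\alpha_1\gamma>1$. Write $X=(X_1,X_2)$ in an eigenbasis of $B$, and let $\widehat X$ be $X_2$ evaluated at the inverse local time of $X_1$ at $0$. This is a real semistable process of index $\alpha_2(1-1/\alpha_1)$. Put $\phi_0(r)=r^D$ and $\theta=\theta_k(\widehat X)$.
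\item[(III)] $d=2$, $\alpha_1>\alpha_2$ and $\alpha_1\gamma=1$.
\end{itemize}
A \emph{gauge} is a positive, continuous, nondecreasing function $\phi$ with $\phi(0+)=0$ and $\phi(2r)\le C\phi(r)$.

\begin{theorem}\label{th:main}
Let $\phi$ be a gauge. In Case {\rm(III)} assume that $\phi(r)/r$ is monotone. Put
$$
I(\phi)=\int_{0+}\Big(\frac{\phi(r)}{\phi_0(r)}\Big)^{\theta}\frac{dr}{r}\ \text{ in Cases {\rm(I), (II)}},\qquad
I(\phi)=\int_{0+}\frac{\phi(r)\,dr}{r^2\log^2r}\ \text{ in Case {\rm(III)}}.
$$
If $I(\phi)<\infty$, then $\Pk(M_k)=0$ almost surely. If $I(\phi)=\infty$, then almost surely $M_k$ is not $\sigma$-finite for $\Pk$.
\end{theorem}

In particular the packing dimension of $M_k$ is $D$, and none of these gauges is an exact packing function. In Cases (I) and (II) the gauge $\phi_0(r)|\log r|^{-s}$ gives measure zero if and only if $s>1/\theta$. In Case (III) the gauge $r|\log r|(\log|\log r|)^{-s}$ does so if and only if $s>1$.

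The condition $\gamma>0$ forces $d\le3$, and $\alpha_1\gamma<1$ when $d=1$ or $3$. So the only processes not covered are the planar ones for which $B$ is a Jordan block and $D\ge1$; see Remark~\ref{rem:Jordan}. The second theorem has no exceptions.

\begin{theorem}\label{th:tail}
The exponent $\theta_k(X)$ exists, $1<\theta_k(X)<2/\gamma$, and
$$
\PP^*(\ell(\ball(0,1))\le\eps)\asymp\eps^{\theta_k(X)},\qquad 0<\eps\le1 .
$$
\end{theorem}

The value $2/\gamma$ would be the cost of letting one path enter and leave the ball by two large jumps, which is the mechanism behind Taylor's test. For multiple points this is never the best strategy. Instead, $\gamma\theta_k(X)$ is a non-intersection exponent (Proposition~\ref{prop:hard}). As for Brownian motion in $\RR^3$, we have no closed formula for it.

The link between lower tails and intersection exponents is due to Klenke and M\"orters \cite{KM}. The plan of passing from a sharp lower tail to a packing test is that of \cite{MSh}, and the use of sub- and supermultiplicativity follows Lawler \cite{La}. Those papers rely on continuous paths and on the Harnack principle, whereas our L\'evy measure may be very singular. We cut the paths at their record jumps instead. The test in Case (III) resembles that of Le Gall and Taylor \cite{LT} for the planar Brownian path, and we prove it by a martingale argument.

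Section~\ref{sec2} collects the tools, and Section~\ref{sec3} proves Theorem~\ref{th:tail}. Cases (I) and (II) of Theorem~\ref{th:main} are proved in Section~\ref{sec4}, and Case (III) in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

The letters $C,\delta,\kappa$ stand for positive constants that may change from line to line, and $|E|$ is the Lebesgue measure of $E$.

We use two facts about operator semistable laws. First, $\RR^d=V_G\oplus V_\nu$, where $V_G$ is the support of the Gaussian part and $V_\nu\ne\{0\}$ is spanned by the support of the L\'evy measure $\nu$ \cite[Theorem 7.1.10]{MS}. Second, the characteristic exponent grows at least like a positive power \cite[Theorem 2.1]{KMX}. Hence $X(t)$ has a smooth density $p_t$. This density, its gradient and its one-dimensional marginals are bounded uniformly for $t\in[1,c]$. By symmetry $p_t(0)>0$.

Put $A=c^B$, so that $\det A=c^H$. Replacing $c$ by a power, we assume $\|A^{-1}\|\le1/4$. Let $K_0$ be the closed unit ball and $K_n=A^nK_0$. Then $4K_n\subset K_{n+1}$ and $\nu(K_n^c)=c^{-n}\nu(K_0^c)>0$. Scaling gives $p_t\le Ct^{-H}$, whence $\|p_t\|_k\le Ct^{-1+\gamma/k}$. So $u_T=\int_0^Tp_t\,dt$ and $u=u_\infty$ satisfy
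\begin{equation}\label{eq:u}
\|u_T\|_k\le CT^{\gamma/k},\qquad \|u-u_T\|_\infty\le CT^{1-H}.
\end{equation}
In particular $X$ is transient. Moreover,
\begin{equation}\label{eq:hit}
\PP(x+X\text{ visits }K_{-j})\le C(1+|x|^{-2})e^{-\kappa j},\qquad j\ge0 .
\end{equation}
Indeed, the sausage $X[0,c^{-j}]+K_{-j}$ has mean volume $Cc^{-jH}$. A visit after time $t=c^{-j/2}$ therefore has probability at most $C\sum_{i\ge0}(t+ic^{-j})^{-H}c^{-jH}\le Ce^{-\kappa j}$. An earlier visit has probability at most $C(1+|x|^{-2})t$ if $|x|\ge2\cdot4^{-j}$, and for smaller $x$ the bound \eqref{eq:hit} is trivial. Thus the closure of the range a.s. misses any given point other than the starting point. By scaling, the probability of visiting $K_0$ from $x$ tends to $0$ as $|x|\to\infty$.

\subsection*{Intersection local time}
We recall the standard construction; see \cite{LG,LG2}. For paths $X^1,\dots,X^k$ and a continuous, compactly supported approximate identity $\rho_\eps$, put
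$$
\Lambda_\eps(dt\,dx)=\prod_{j=1}^k\rho_\eps(X^j(t_j)-x)\,dt\,dx .
$$
Let the $X^j$ be independent copies of $X$ started at points $x_j$. By \eqref{eq:u}, H\"older's inequality and the continuity of translations in $L^k$, the variables $\Lambda_\eps(f)$, $f\in C_c$, converge in every $L^p$, uniformly in the $x_j$. The limit is $L^2$-continuous in the $x_j$. We define $\Lambda$ pathwise, as the vague limit along a fixed, rapidly decreasing sequence of $\eps$. Then $\Lambda$ commutes with shifts of time and space. Replacing each $X^j$ by $AX^j(\cdot/c)$ multiplies masses by $c^\gamma$, a.s. For open $U$, the probability of $\{\Lambda(U)>\lambda\}$ is lower semicontinuous in the starting points. This remains true if each path is killed at its first jump outside $K_n$, because the killing times do not depend on the starting points.

If $[0,T]$ is cut into intervals $I$ of length $\eta$, then $\sum_I\EE\Lambda(I\times[0,T]^{k-1}\times\RR^d)^2\le C\|u_\eta\|_k\to0$. So $\Lambda$ charges no hyperplane $\{t_j=s\}$, and it is carried by the set where $X^j(t_j)=x$ for all $j$. Let $\ell^+=\Lambda(\RR_+^k\times\cdot)$ and, for two-sided paths, $\ell=\Lambda(\RR^k\times\cdot)$. The $p$-th moment measure of $\ell^+$ has density
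\begin{equation}\label{eq:mom}
\prod_{j=1}^k\ \sum_{\sigma}u(z_{\sigma(1)}-x_j)\prod_{i=2}^pu(z_{\sigma(i)}-z_{\sigma(i-1)}),
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,p\}$.

Under the $\sigma$-finite measure $\bP$, let the paths be two-sided and independent, with $X^j(0)$ Lebesgue distributed. Put $M=\bigcap_jX^j(\RR)$. For an integer $T\ge1$ let $F=(-2T,2T)^d$ and $F'=(-T,T)^d$. Let $\bP_F$ be the restriction of $\bP$ to the event that the first entrance time of each path into $F$ lies in $[0,1)$. This is a finite measure, and after these times the paths evolve as independent copies of $X$. For Borel $E\subset F$ and measurable $G\ge0$ we have the Palm formula
\begin{equation}\label{eq:Palm}
\bE_F\int_EG(\ell(x+\cdot))\,\ell(dx)=|E|\,\EE^*G(\ell).
\end{equation}
To see this, note that under $\bP\otimes\Lambda_\eps$ the pair $(t,x)$ is Lebesgue distributed. Independently of it, the recentred paths $X^j(t_j+\cdot)-x$ are independent two-sided copies of $X$ with initial density $\rho_\eps$. Test against bounded functionals that are continuous for local convergence in measure, and let $\eps\to0$. It follows that under $\bP\otimes\Lambda$ the recentred paths have law $\PP^*$. For $x\in F$, the event defining $\bP_F$ confines each $t_j$ to an interval of length one determined by $x$ and the recentred paths. This gives \eqref{eq:Palm}. In the same way each path has Lebesgue mean occupation measure on $F$. So under $\bP_F$ the moment densities of $\ell$ on $F$ are given by \eqref{eq:mom} with $u(z_{\sigma(1)}-x_j)$ replaced by $1$.

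\subsection*{Packing measure}
The packing premeasure of $E$ is the limit, as $\eta\to0$, of the supremum of $\sum\phi(r_i)$ over disjoint balls with centres in $E$ and radii $r_i\le\eta$. The measure $\Pk(E)$ is the infimum of the sums of premeasures over countable covers of $E$. Let $\mu$ be a finite measure with
\begin{equation}\label{eq:dens}
\liminf_{r\to0}\mu(\ball(x,r))/\phi(r)=0
\end{equation}
for $\mu$-a.e. $x$. By the density theorem of Taylor and Tricot \cite{TT}, every set of $\sigma$-finite $\Pk$-measure is then $\mu$-null.

\begin{lemma}\label{lem:transfer}
{\rm(a)} If $\Pk(M\cap F')=0$ holds $\bP_F$-a.e. for every $T$, then $\Pk(M_k)=0$ a.s.

{\rm(b)} Suppose that for every $T$, $\bP_F$-a.e., the measure $\mu=\ell$ satisfies \eqref{eq:dens} at $\ell$-a.e. $x\in F'$. Then a.s. $M_k$ is not $\sigma$-finite for $\Pk$. The hypothesis holds if $\PP^*$-a.s. $\ell$ satisfies \eqref{eq:dens} at $x=0$.
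\end{lemma}

\begin{proof}
The measure $\bP$ is invariant under a time shift of each path. So in both parts the hypothesis holds $\bP$-a.e. with $F'$ replaced by $\RR^d$. Let $I_1<\dots<I_k$ be disjoint compact intervals in $(0,\infty)$. By the Markov property, the joint law of the restrictions $X|_{I_j}$ has a bounded density with respect to the $\bP$-law of the $X^j|_{I_j}$. A union over rational intervals gives (a).

In (b), the intersection local time of these restrictions is carried by $M_k$ and satisfies \eqref{eq:dens} almost everywhere. Its mean total mass is $\int_{\prod I_j}\prod_{j<k}p_{t_{j+1}-t_j}(0)\,dt>0$. By scaling and Blumenthal's law, a.s. it is nonzero for the intervals $c^{-n}I_j$ for some $n$. The last assertion follows from \eqref{eq:Palm}.
\end{proof}

The next lemma says that paths which meet are unlikely to have a small intersection local time. Its proof is a martingale version of Solyanik's iteration for the strong maximal function; see \cite{HP}. Let $\Hit(E)$ be the event that $\bigcap_jX^j[0,\infty)$ meets $E$. For an open set $O\ni0$ let $\pi(O,\lambda)=\PP^*(\ell^+(O)\le\lambda)$.

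\begin{lemma}\label{lem:Sol}
Put $\pi=\pi(O,\lambda)$ and $G=\{\ell^+(E+O)>\lambda\}$. For all starting points,
$$
(1-\pi^{1/k})^k\,\PP(\Hit(E))\le\PP(G),\qquad \PP(\Hit(E)\setminus G)\le k\pi^{1/k}\,\PP(\Hit(E+O)).
$$
If $L$ is the total intersection local time of the $k$ one-sided paths, each killed at its first jump outside $K_n$, then $\PP(0<L\le\lambda)\le k\,\PP^*(L\le\lambda)^{1/k}$.
\end{lemma}

\begin{proof}
We may assume $\pi<1$. Take $\eta\in(\pi^{1/k},1)$. Let $\EE^j_s$ be the conditional expectation given $X^j$ up to time $s$ and the whole of the other paths. Put $G_0=G$ and $G_j=\{\sup_s\EE^j_s1_{G_{j-1}}>1-\eta\}$, with $s$ rational. Martingale convergence gives $G_{j-1}\subset G_j$ a.s., and Doob's inequality gives $(1-\eta)^k\PP(G_k)\le\PP(G)$. Since $\EE^j_s1_{G_{j-1}^c}\ge\eta1_{G_j^c}$, for rational $t$ we have
$$
\PP(G^c\mid X^j(s),\,s\le t_j,\,j\le k)=\EE^k_{t_k}\cdots\EE^1_{t_1}1_{G^c}\ge\eta^k1_{G_k^c}.
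$$
On $\Hit(E)$, let $t$ decrease to a time at which the paths meet in $E$. By the Markov property, right continuity and lower semicontinuity, the upper limit of the left side is at most $\pi<\eta^k$. So $\Hit(E)\subset G_k$ a.s. Letting $\eta\downarrow\pi^{1/k}$, we get
$$
(1-\pi^{1/k})^k\,\PP(\Hit(E)\cup G)\le\PP(G).
$$
Both inequalities follow, since $\Hit(E)\cup G\subset\Hit(E+O)$. For killed paths apply the same argument to $G=\{L>\lambda\}$, noting that on $\{L>0\}$ the paths meet before they are killed.
\end{proof}

If $E+O\subset F$, the first two inequalities hold under $\bP_F$ with $\ell$ and $M$, by conditioning on the entrance points.

\section{The lower tail of the intersection local time}\label{sec3}

Under $\PP^*$ each two-sided path consists of two independent copies of $X$. We call these $2k$ processes \emph{arms} and denote them by $X^a$, $a\in\cA$. Let $\zeta^a_n$ be the first time at which $X^a$ makes a jump lying outside $K_n$. The \emph{piece $n$} of the arm is its restriction to $[\zeta^a_n,\zeta^a_{n+1})$, which may be empty. Put
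$$
Y^a_n=A^{-n}X^a(\zeta_n^a-),\qquad \omega^a_n(t)=A^{-n}X^a(\zeta^a_n+c^nt)-Y^a_n,\quad 0\le t<c^{-n}(\zeta^a_{n+1}-\zeta^a_n).
$$
Given the strict past of $\zeta_n^a$, the jump at that time has law proportional to $\nu|_{K_n^c}$ and is followed by a fresh copy of $X$. Hence the $\omega^a_n$, $n\in\mathbb Z$, $a\in\cA$, are i.i.d., as in the theory of records. Each is empty with probability $1/c$. Otherwise it is a jump in $K_1\setminus K_0$, followed by a L\'evy process with bounded jumps run for an exponential time. So $\sup|\omega^a_n|$, taken as $0$ for an empty piece, has an exponential moment. By \eqref{eq:u}, the final value of a nonempty $\omega_n^a$ lies in a set $E$ with $|E|\le1$ with probability at most
\begin{equation}\label{eq:spread}
C\sup_x\int_{x+E}u\le C|E|^{1/2}.
\end{equation}

Let $R_n$ be the stationary solution of $R_{n+1}=\frac14(R_n+\sum_a\sup|\omega^a_n|)$. Then $|Y_n^a|\le R_n$, and all pieces of index less than $n$ lie in $R_nK_n$. We call $(Y_n,R_n)$ the \emph{state} at level $n$, and we allow any initial state $(y,R)$ with $\max_a|y_a|\le R$. Let $\PP_y$ be the law of the pieces $n\ge0$ given $Y_0=y$. Let $L[m,n)$ be the total intersection local time of the pieces $m,\dots,n-1$. It is a sum of $2^k$ terms, one for each choice of an arm from every path. A shift by one level multiplies it by $c^\gamma$.

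Put $W_n=\exp\sqrt{R_n}$. For an event $G$ determined by the state at level $m$ and by $\omega_m,\dots,\omega_{n-1}$, define
$$
\|G\|_{m,n}=\sup\ \EE[W_n1_G\mid Y_m,R_m]/W_m,
$$
the supremum being over all states at level $m$. The Markov property gives
\begin{equation}\label{eq:sub}
\|G\cap G'\|_{l,n}\le\|G\|_{l,m}\|G'\|_{m,n},\qquad \PP^*(G)\le C\|G\|_{l,m}.
\end{equation}
For $n>m$ the recursion for $R_n$ gives $\EE[W_n^2\mid Y_m,R_m]\le CW_m$. Therefore
\begin{equation}\label{eq:CS}
\begin{gathered}
\|G\|_{m,n}\le C\sup\big(\PP(G\mid Y_m,R_m)/W_m\big)^{1/2},\\
\|R_m>b\|_{m,n}+\|R_n>b\|_{m,n}\le Ce^{-\sqrt b/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:rough}
{\rm(a)} $\pi(\ball(0,r),\lambda)\le C(\lambda r^{-C})^\kappa$ for $r\le1$.

{\rm(b)} $\|0<L[m,n)\le\lambda\|_{m,n}\le C(\lambda c^{-\gamma n})^\kappa$.

{\rm(c)} Fix $\eta\in(0,1)$. For $m\ge0$ let $U_m$ be the event that a piece of index $m$ meets $K_{\lfloor(1-\eta)m\rfloor}$, and let $h=\lfloor\sqrt m\rfloor$. Then $\|U_m\|_{m-h,m+1}\le Ce^{-\kappa m}$, with constants depending on $\eta$.
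\end{lemma}

\begin{proof}
Let $L^+$ be the term of $L$ that comes from the forward arms. By scaling and Blumenthal's law, $L^+(-\infty,0)>0$ a.s. Under $\PP_y$ the arm $a$ begins with a jump $J_a$. If these jumps lie in $K_n$, then $c^{-\gamma n}L^+[0,n)$ is the intersection local time of paths started at $A^{-n}(y_a+J_a)$ and killed at their first jumps outside $K_0$. These starting points tend to $0$. By lower semicontinuity, $\PP_y(L^+[0,n)\le1)\to0$ uniformly for bounded $y$. So $\|L^+[0,n)\le1\|_{0,n}$ tends to $0$ by \eqref{eq:CS}, and it does so exponentially fast by \eqref{eq:sub}. After scaling,
$$
\PP^*(L^+(-\infty,n)\le\lambda)\le C(\lambda c^{-\gamma n})^\kappa.
$$
Part (b) follows from \eqref{eq:CS} and the last assertion of Lemma~\ref{lem:Sol}, applied to each term of $L$. Also $\pi(\ball(0,1),\lambda)\le\PP^*(R_{-i}\ge4^i)+C(\lambda c^{\gamma i})^\kappa$. Taking $c^{-\gamma i}\asymp\sqrt\lambda$ proves (a) for $r=1$, and scaling gives the rest.

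For (c), fix an arm. Its piece $m$ starts at $A^m(Y^a_m+J)$, where $|J|>1$ and $J$ is independent of the earlier pieces. By \eqref{eq:hit} it suffices to bound the norm of $\{|Y^a_m+J|\le e^{-\kappa' m}\}$ for a small $\kappa'>0$ and large $m$. If the pieces $m-h,\dots,m-1$ of the arm are all empty, this event forces $R_{m-h}\ge4^h/2$, which has norm at most $Ce^{-m}$. Otherwise condition on which pieces are empty, and on everything except one nonempty piece of the arm. By \eqref{eq:spread} the probability is at most $C(c^{hH}e^{-\kappa'md})^{1/2}$. Now use \eqref{eq:CS}.
\end{proof}

To join two non-intersecting configurations, we must steer arms past given paths. Call a closed set \emph{thin} if it meets every coset of $V_\nu$ in a set with empty relative interior. Thin sets are nowhere dense, and finite unions of them are thin. A \emph{route} is a path made of finitely many jumps from $\supp\nu\cap\ball(0,1)$ and finitely many segments parallel to $V_G$. We identify it with its closed trace, which is thin. With positive probability, $X$ killed at its first jump outside $K_0$ stays in a given neighbourhood of a route from $0$ and ends near its endpoint. This is seen by splitting $X$ into its Brownian part, a compound Poisson process and a martingale of very small jumps.

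\begin{lemma}\label{lem:thin}
{\rm(a)} A.s. the closure of $X[0,t]$ is thin for all $t$.

{\rm(b)} Let $\Omega$ be an open ball with a thin set removed, and let $x\in\Omega$. The endpoints of the routes from $x$ inside $\Omega$ are dense in $\Omega$.
\end{lemma}

\begin{proof}
(a) A closed set that is not thin contains, for each $N$, a translate of $\{v,2v,\dots,Nv\}$ with $v$ in a fixed countable dense subset of $V_\nu\setminus\{0\}$. Cover a bounded region by $Cc^{jH}$ sets $x+K_{-j}$. By \eqref{eq:hit} and the strong Markov property, $X$ visits all the sets $x+iv+K_{1-j}$, $i\le N$, with probability at most $C_{v,N}e^{-\kappa j(N-1)}$. Take $N$ large and let $j\to\infty$.

(b) Write $x\to x'$ if routes from $x$ inside $\Omega$ end arbitrarily close to $x'\in\Omega$. This relation is transitive, because small translates of a route in $\Omega$ stay in $\Omega$. The support of $\nu$ is symmetric and invariant under $A^{-1}$. So any vector can be written as $v+\sum_{i\le d}t_ie_i$ with $v\in V_G$, $t_i\ge0$ and arbitrarily short $e_i\in\supp\nu$. The route $s\mapsto sv+\sum_i\lfloor st_i\rfloor e_i$, $0\le s\le1$, with simultaneous jumps made one at a time, follows the corresponding segment as closely as we wish.

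Hence $x\to x'$ if both points lie in a ball contained in $\Omega$. If $x,x'\in\Omega$ and $x'-x\in V_\nu$, the above route is a finite set, and a small translate of it avoids the thin set. So again $x\to x'$. These two kinds of pairs generate an equivalence relation, whose classes project onto disjoint open subsets of $\RR^d/V_\nu$. By thinness they cover the projection of the ball, which is connected. So there is only one class.
\end{proof}

We shall also consider the system formed by a subset $S\subset\cA$ of the arms, the other arms being ignored in $L$ and in the state. Let $Z_n$ be the event that $L[0,n)=0$ and that the pieces $0,\dots,n-1$ lie in $K_n\setminus K_0$. Put
$$
q_S(n)=\|L[0,n)=0\|_{0,n},\qquad z_S(n)=\inf_{y\in K_0^S}\PP_y(Z_n).
$$
If $y\in K_0^S$, then $Y_n\in K_0^S$ on $Z_n$. Consecutive blocks of this kind occupy disjoint regions. Hence $z_S$ is supermultiplicative, while $q_S$ is submultiplicative. Also $c^{-2kn}\le z_S(n)\le Cq_S(n)\le C$, the first bound coming from empty pieces.

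\begin{lemma}\label{lem:glue}
Let $S\ne\emptyset$.

{\rm(a)} There are $g_1\ge1$ and a product of open balls $O=\prod_aO_a\subset K_0^S$ such that $\PP_y(Z_{g_1},\,Y_{g_1}\in dy')\ge\delta1_O(y')\,dy'$ for all $y\in K_0^S$.

{\rm(b)} Fix $b,m\ge1$. For $n>m$ let $G_n$ be the event that $L[0,n)=0$, the pieces $0,\dots,n-1$ lie in $bK_n$, and the pieces $m,\dots,n-1$ avoid $2bK_0$. There are functions $\psi_g\ge0$ of $(Y_0,\omega_0,\dots,\omega_{m-1})$ with the following properties. For a.e. $y\in(bK_0)^S$, $\PP_y$-a.s., $\psi_g>0$ for all large $g$. For each $g$ there are $C$ and $g_2$ such that
$$
\int_{(bK_0)^S}\EE_y[\psi_g;G_n]\,dy\le Cz_S(n+g_2),\qquad n>m.
$$
\end{lemma}

\begin{proof}
(a) Choose points $v_a\in\supp\nu$ and $\eta>0$ so that $\ball(0,\eta)$ and the $\ball(v_a,4\eta)$ are disjoint subsets of $K_0$. After scaling by $A^{-g_1}$, each arm starts in $K_{-g_1}$, jumps, and runs until its first jump outside $K_0$. Require the initial jump to lie in $\ball(v_a,\eta)$, and the later displacement to stay in $\ball(0,2\eta)$. This implies $Z_{g_1}$ if $g_1$ is large. Split the later motion at a small fixed time. On our event the law of the total displacement then dominates a convolution of two nonzero absolutely continuous measures. So it dominates a multiple of Lebesgue measure on a ball that does not depend on $g_1$. For large $g_1$ we may take for $O_a$ the concentric ball of half the radius.

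(b) Let $\Gamma$ be the closure of the union of the pieces $0,\dots,m-1$. Attach independent pieces $-g,\dots,-1$ so that the arm $a$ ends at $y_a$. Let $\psi_g$ be the conditional probability that $Y_{-g}\in O$ and that the attached parts of the arms are disjoint subsets of $2bK_0\setminus(\Gamma\cup K_{-g})$. Put $\psi_g=0$ if $\Gamma$ meets $K_{-g}$.

Suppose that this event and $G_n$ occur, and that all pieces $n,\dots,n+g'-1$ are empty, where $4^{g'}\ge2b$. Then $Z_{g+n+g'}$, shifted to start at level $-g$, occurs. For fixed $\omega$, the map $Y_{-g}\mapsto Y_0$ multiplies Lebesgue measure by a constant. So the integral is at most $C\int_O\PP_y(Z_{g+n+g'})\,dy$, and (a) gives the inequality.

It remains to prove positivity. For a.e. $y$, a.s., the set $\Gamma$ is thin, and $0$ and the $y_a$ are distinct points outside it. Choose points $v_a\in\supp\nu$ near $0$, and disjoint small balls $\ball_a$ centred at them whose closures avoid $\Gamma\cup\{0\}$. Apply Lemma~\ref{lem:thin}(b) to one arm after another, each time adding the earlier routes and the other points $y_{a'}$ to the thin set $\Gamma\cup\{0\}$. We get disjoint routes from $y_a$ into $\ball_a$ inside $\ball(0,2b)\setminus(\Gamma\cup\{0\})$. Let $g$ be so large that $K_{-g}$ avoids these routes, the $\ball_a$ and $\Gamma$, and that $v_a+A^{-g}O_a\subset\ball_a$. By the same lemma we can prolong each route inside $\ball_a$, avoiding the other routes, until it reaches $v_a+A^{-g}O_a$.

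By symmetry, a nonempty attached part read backwards from $y_a$ is a copy of $X$ killed at its first jump outside $K_0$, followed by the reversal of the initial jump. With positive probability it follows the route and that jump is close to $v_a$. Hence $\psi_g>0$.
\end{proof}

\begin{proposition}\label{prop:hard}
There is $\xi\in[0,2)$ such that $q_\cA(n)\asymp z_\cA(n)\asymp c^{-\xi n}$.
\end{proposition}

\begin{proof}
By Fekete's lemma there are $\xi_S\ge0$ such that $\bar q_S(n)=c^{\xi_Sn}q_S(n)$ satisfies $1\le\bar q_S(n)=e^{o(n)}$. Since $z_S(n)^j\le Cq_S(nj)$ for all $j$, we have $\bar z_S(n):=c^{\xi_Sn}z_S(n)\le1$. For $a\in S$,
\begin{equation}\label{eq:empty}
\|L[0,n)=0,\ \text{the pieces $0,\dots,n-1$ of $a$ are empty}\|_{0,n}=c^{-n}q_{S\setminus a}(n).
\end{equation}
Thus $\xi_S\le\xi_{S\setminus a}+1$. Put $\xi=\xi_\cA$, and let $S$ be a minimal set with
\begin{equation}\label{eq:min}
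\xi_S+\#(\cA\setminus S)=\xi.
\end{equation}
Then $\xi_S<\xi_{S\setminus a}+1$ for all $a\in S$.

\emph{Step 1.} Suppose $S\ne\emptyset$. We claim that for each $\eps>0$ there are $C$ and an integer $g_3$ such that, for all large $n$,
\begin{equation}\label{eq:renew}
\bar q_S(n)\le\eps\max_{i<n}\bar q_S(i)+C\bar z_S(n+g_3).
\end{equation}
Call an event negligible if its intersection with $\{L[0,n)=0\}$ has norm at most $\frac\eps4c^{-\xi_Sn}\max_{i<n}\bar q_S(i)$. By \eqref{eq:sub}, an event depending on a fixed initial block of levels, or on the last level, is negligible once its own norm is small enough. We discard four events in turn.
\begin{enumerate}
\item Some arm has all its pieces $0,\dots,h-1$ empty. By \eqref{eq:empty} and the strict inequalities above, this is negligible for large $h$. Fix such an $h$.
\item Off the first event, $Y_h-A^{-h}Y_0$ has a density $f$ that does not depend on the state. Discard the event that $f(Y_h-A^{-h}Y_0)>b$, or $R_h>b$, or $R_n>b$. By \eqref{eq:CS} it is negligible for large $b$. Fix $b$.
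\item Some $U_m$ with $m_0\le m<n$ occurs, where $\eta=1/2$. The term with index $m$ contributes at most $q_S(m-\lfloor\sqrt m\rfloor)\,Ce^{-\kappa m}\,q_S(n-m-1)$. As $\bar q_S(m)=e^{o(m)}$, the event is negligible for large $m_0$. Fix $m_0>h$ so large that also $K_{\lfloor m_0/2\rfloor}\supset2bK_h$.
\item After the first two removals, $Y_h$ lies in $(bK_0)^S$ and has density at most $b$. Apply Lemma~\ref{lem:glue}(b) from level $h$ on, with $m=m_0-h$, and discard $\{\psi_g<\delta\}$. Its probability is at most $b\int_{(bK_0)^S}\PP_y(\psi_g<\delta)\,dy$. So it is negligible if we take first $g$ large and then $\delta$ small.
\end{enumerate}
On what remains of $\{L[0,n)=0\}$ we have $W_n\le e^{\sqrt b}$, and the shift of $G_{n-h}\cap\{\psi_g\ge\delta\}$ occurs. Lemma~\ref{lem:glue}(b) now gives \eqref{eq:renew}.

\emph{Step 2.} Since $\bar z_S\le1$, the choice $\eps=1/2$ in \eqref{eq:renew} shows that $\bar q_S$ is bounded. Since $\bar q_S\ge1$, the choice $\eps=1/(2\sup\bar q_S)$ then shows that $\bar z_S\ge\delta$. The latter bound is trivial if $S=\emptyset$.

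\emph{Step 3.} We show that $S=\cA$. Suppose $a\notin S$, and consider the full system started in $K_0^\cA$. By Step 2 and \eqref{eq:min}, with probability at least $\delta c^{-\xi n}$ the event $Z_n$ occurs and the arm $a$ has only empty pieces in it. By Lemma~\ref{lem:glue}(a) for $\cA$, with probability at least $\delta$ the event $Z_{g_1}$ occurs and $a$ has a nonempty piece in it. Place one block of the second kind between blocks of the first kind of lengths $ig_1$ and $(N-1-i)g_1$. For $0\le i<N$ these events are disjoint. Hence $\bar z_\cA(Ng_1)\ge\delta N$, which contradicts $\bar z_\cA\le1$.

So $S=\cA$, and Step 2 gives the estimates. Moreover no proper subset of $\cA$ satisfies \eqref{eq:min}. If $S$ omits just the two arms of one path, then $L=0$ and $\xi_S=0$. Hence $\xi<2$.
\end{proof}

\begin{proposition}\label{prop:soft}
We have $f(n):=\|L[0,n)\le1\|_{0,n}\le Cc^{-\xi n}$.
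\end{proposition}

\begin{proof}
On $\{0<L[0,n)\le1\}$, let $m<n$ be the largest index with $L[0,m+1)>L[0,m)$. Then $L[m+1,n)=0$. Put $m'=\lfloor(1-2\eta)m\rfloor$ for a small $\eta>0$. Either $0<L[m',m+1)\le1$, or a piece of index $m$ meets a piece of index less than $m'$. In the second case it meets $R_{m'}K_{m'}$, so that $R_{m'}>4^{\eta m-1}$ or $U_m$ occurs. By \eqref{eq:sub}, \eqref{eq:CS} and Lemma~\ref{lem:rough}, the index $m$ contributes at most
$$
Cq_\cA(n-m-1)\Big[f(m')\big(c^{-\kappa\gamma m}+\exp(-2^{\eta m-2})\big)+f(m-\lfloor\sqrt m\rfloor)\,e^{-\kappa'm}\Big].
$$
Here $\kappa$ comes from Lemma~\ref{lem:rough}(b) and does not depend on $\eta$. Choose $\eta$ with $2\eta\xi<\kappa\gamma$. By Proposition~\ref{prop:hard}, $\bar f(n)=c^{\xi n}f(n)$ satisfies
$$
\bar f(n)\le C+C\sum_{m<n}e^{-\delta m}\max_{i\le m}\bar f(i).
$$
The discrete Gronwall inequality shows that $\bar f$ is bounded.
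\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
The unit sphere is a.s. $\ell$-null, so we may work with $K_0$. Let $i\ge0$ be the least integer with $R_{-i}\le4^i$. Then $\ell(K_0)\ge L(-\infty,-i)$, and $R_{1-i}>4^{i-1}$ if $i\ge1$. By \eqref{eq:sub}, \eqref{eq:CS} and Proposition~\ref{prop:soft},
$$
\PP^*(\ell(K_0)\le c^{-\gamma l})\le C\sum_{i\ge0}c^{-\xi(l-i)}\exp(-2^{i-2})\le Cc^{-\xi l}.
$$

For the lower bound let $\mathcal E_l$ be the event that $R_{-l}\le1$, that $L(-\infty,-l)\le c^{-\gamma l}$, and that $Z_l$, shifted to start at level $-l$, occurs. The probability of the first two conditions does not depend on $l$. It is positive, because finitely many pieces can be left empty. So
\begin{equation}\label{eq:El}
\PP^*(\mathcal E_l)\ge\delta c^{-\xi l}.
\end{equation}
On $\mathcal E_l$ the pieces of negative index lie in $K_0$, and $L(-\infty,0)\le c^{-\gamma l}$. With conditional probability at least $\delta$, all arms then jump far away and never return to $K_0$. This proves the estimate with $\theta_k(X)=\xi/\gamma<2/\gamma$.

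Finally, \eqref{eq:Palm} with $E=\ball(0,1/2)$ gives
$$
|E|\,\PP^*(\ell(K_0)\le\eps)\le\bE_F[\ell(E);\ell(E)\le\eps]\le\eps\,\bP_F(0<\ell(E)\le\eps)=o(\eps).
$$
Together with the lower bound just proved, this forces $\theta_k(X)>1$.
\end{proof}

\section{Packing measure in Cases (I) and (II)}\label{sec4}

In the convergent case we must control all points of $M$, not only those that are typical for $\ell$.

\begin{proposition}\label{prop:conv}
Suppose that $\theta>1$ and that, for some $p>1$, all small $r$ and all $\eps>0$,
\begin{equation}\label{eq:hyp}
\PP^*\big(\ell(\ball(0,r))\le\eps\phi_0(r)\big)\le C\eps^\theta+Cr^\kappa\eps^p .
\end{equation}
If $\int_{0+}(\phi/\phi_0)^\theta\,dr/r<\infty$, then $\Pk(M_k)=0$ a.s.
\end{proposition}

\begin{proof}
We work under $\bP_F$. Let $E$ be a dyadic cube of small side $r$ that meets $F'$. By Lemmas~\ref{lem:Sol} and \ref{lem:rough}(a), if $b_0$ is large, the event that $M$ meets $E$ and $\ell(E+\ball(0,r))\le r^{b_0}$ has measure at most $Cr^{d+1}$. By the Borel--Cantelli lemma, a.e.,
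\begin{equation}\label{eq:poly}
\ell(\ball(x,r))\ge\delta r^{b_0}\quad\text{for all $x\in M\cap F'$ and all small $r$.}
\end{equation}

Fix $b>b_0$ and $\lambda>0$, and put $a_n=\lambda\phi(2^{1-n})$. Let $x\in M\cap F'$ satisfy $\ell(\ball(x,2^{-n}))\le a_n$. By \eqref{eq:poly} there is a least $j\ge0$ such that $s=2^{-n-j-1}$ satisfies $\ell(\ball(x,s))\ge2^{-b}\ell(\ball(x,2s))$. For $y\in\ball(x,s)$ we then have $\ell(\ball(y,s))\le\ell(\ball(x,2s))\le2^{-bj}a_n$. So the ball $\ball(x,2^{-n})$ contributes at least $1$ to
$$
T_n=2^b\sum_{j\ge0}\int_F\frac{1\{\ell(\ball(y,2^{-n-j-1}))\le2^{-bj}a_n\}}{\ell(\ball(y,2^{-n-j-1}))}\,\ell(dy).
$$
Hence a disjoint family of such balls has at most $T_n$ members.

Since $\theta,p>1$, summing \eqref{eq:hyp} over dyadic levels gives
$$
\EE^*\big[\ell(\ball(0,s))^{-1};\ \ell(\ball(0,s))\le a\big]\le\frac Ca\Big[\Big(\frac a{\phi_0(s)}\Big)^\theta+s^\kappa\Big(\frac a{\phi_0(s)}\Big)^p\Big].
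$$
We insert this in \eqref{eq:Palm} and use $\phi_0(2^{-j}r)\ge\delta2^{-Cj}\phi_0(r)$. If $b$ is large, the sum over $j$ converges, and
$$
a_n\bE_FT_n\le C\big(a_n/\phi_0(2^{-n})\big)^\theta+C2^{-\kappa n}\big(a_n/\phi_0(2^{-n})\big)^p .
$$
The right side is summable, so $\sum a_nT_n<\infty$ a.e.

Consider a packing of $M\cap F'$ by balls of radii $r_i<2^{1-n_0}$. The balls of $\ell$-mass greater than $\lambda\phi(r_i)$ contribute at most $\ell(F)/\lambda$ to $\sum\phi(r_i)$. The others contribute at most $\lambda^{-1}\sum_{n\ge n_0}a_nT_n$. Let $n_0\to\infty$ and then $\lambda\to\infty$, and apply Lemma~\ref{lem:transfer}(a).
\end{proof}

\begin{proposition}\label{prop:div}
In Case {\rm(I)} put $r_n=\|A^{-n}\|$. If $\eps_n\ge0$ and $\sum\eps_n^\theta=\infty$, then $\PP^*$-a.s. $\ell(r_nK_0)<\eps_nc^{-\gamma n}$ for infinitely many $n$.
\end{proposition}

\begin{proof}
The ellipsoid $E_n=A^n(r_nK_0)$ has smallest semi-axis $1$. We first check that
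\begin{equation}\label{eq:slab}
\sup_{n,x}\|(u-u_T)1_{x+2E_n}\|_k\to0\qquad(T\to\infty).
\end{equation}
If $\alpha_1=\alpha_d$ and $B$ is diagonalizable, the $E_n$ are uniformly bounded and \eqref{eq:u} applies. Suppose $\alpha_1\gamma<1$. The set $x+2E_n$ lies in a slab of width $4$, and the one-dimensional marginals of $p_t$ are at most $C\|t^{-B}\|=t^{-1/\alpha_1+o(1)}$ as $t\to\infty$. Hence $\|p_t1_{x+2E_n}\|_k\le t^{-1-(1/\alpha_1-\gamma)/k+o(1)}$, and \eqref{eq:slab} follows.

Approximate $u_T$ in $L^k$ by functions of compact support. By \eqref{eq:slab} and H\"older's inequality, $\int_{2E_n}\prod_ju(z-x_j)\,dz\to0$ uniformly as $|x_1-x_2|\to\infty$. This integral is the mean of $\ell^+(2E_n)$ for paths started at the $x_j$. Apply Lemma~\ref{lem:Sol} with $O=\ball(0,1)$ and a fixed small $\lambda$. It shows that paths started far apart are unlikely to meet in $E_n$, uniformly in $n$. From any $y\in K_0^\cA$ the arms jump, with probability at least $\delta$, to points far from $K_0$ and from each other. So with probability at least $\delta$ the pieces of nonnegative index avoid $K_0$ and have no $k$-fold intersection in $E_n$. If $\mathcal E_l$ occurs as well, then $\ell(E_n)\le c^{-\gamma l}$.

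Discard the indices with $\eps_n=0$, and let $l_n\ge1$ be the least integer with $c^{-\gamma l_n}<\eps_n$. Then $\sum c^{-\xi l_n}=\infty$. Shifting the event just described by $n$ levels and using \eqref{eq:El}, we obtain events $\mathcal G_n$ with $\PP^*(\mathcal G_n)\ge\delta c^{-\xi l_n}$, on which $\ell(r_nK_0)<\eps_nc^{-\gamma n}$ and $L[-n-l_n,-n)=0$. For $m<n$, \eqref{eq:sub} and Proposition~\ref{prop:hard} give
$$
\PP^*(\mathcal G_m\cap\mathcal G_n)\le Cc^{-\xi l_n}c^{-\xi\min(l_m,\,n-m)}\le C\,\PP^*(\mathcal G_n)\big(\PP^*(\mathcal G_m)+c^{-\xi(n-m)}\big).
$$
By the Kochen--Stone lemma the assertion holds with positive probability. After any positive time each arm stays at a positive distance from $0$. So the assertion depends only on the germs of the arms, and Blumenthal's law finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, Case {\rm(I)}]
The Jordan form gives $r_n\asymp c^{-n/\alpha_1}n^\beta$, so $\phi_0(r_n)\asymp c^{-\gamma n}$. Also $4\le r_n/r_{n+1}\le\|A\|$. Since $r_nK_0\supset K_{-n}$, Theorem~\ref{th:tail} and scaling give \eqref{eq:hyp}, and Proposition~\ref{prop:conv} settles the convergent case. If $I(\phi)=\infty$, apply Proposition~\ref{prop:div} with $\eps_n=\eps c^{\gamma n}\phi(r_n)$ for arbitrary $\eps>0$, and then Lemma~\ref{lem:transfer}(b).
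\end{proof}

A linear change of coordinates does not affect Theorem~\ref{th:main}. So in Cases (II) and (III) we assume $B=\operatorname{diag}(1/\alpha_1,1/\alpha_2)$. Scaling gives $\int p_t(x_1,x_2)\,dx_2\le Ct^{-1/\alpha_1}$ and $|\partial_1p_t|\le Ct^{-H-1/\alpha_1}$. Interpolating between $L^1(\RR)$ and $L^\infty(\RR)$, we get
\begin{equation}\label{eq:slice}
\begin{gathered}
\|p_t(x_1,\cdot)\|_k\le Ct^{-1+(\gamma-1/\alpha_1)/k},\\
\|p_t(x_1,\cdot)-p_t(x_1',\cdot)\|_k\le Ct^{-1+(\gamma-1/\alpha_1)/k}\min\{1,|x_1-x_1'|t^{-1/\alpha_1}\}^{1/2}.
\end{gathered}
\end{equation}

Consider Case (II). Here $\alpha_1>1$, so $X_1$ is recurrent and has a local time at $0$. The process $\widehat X$ is a symmetric L\'evy process, and it is nonzero because $X$ is transient. Moreover $\widehat X(c^{1-1/\alpha_1}\cdot)$ has the law of $c^{1/\alpha_2}\widehat X$. Its index $\widehat\alpha=\alpha_2(1-1/\alpha_1)$ is less than $1$, and $\widehat\gamma=k-(k-1)/\widehat\alpha$ satisfies $\widehat\alpha\widehat\gamma=D-1>0$. So $\widehat X$ falls under Case (I), with $r_n=c^{-n/\alpha_2}$. Apply the time change to every arm, and let $\widehat\ell$, $\widehat\ell^+$ be the resulting intersection local times. Put $Q_r=(-r,r)^2$.

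\begin{lemma}\label{lem:trace}
In Case {\rm(II)}, for $r=r_n$, the difference $\ell(Q_r)-2r\,\widehat\ell([-r,r])$ has norm at most $Cr^{D+\kappa}$ in $L^2(\PP^*)$. The same holds for $\ell^+$ and $\widehat\ell^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice} for $t\le1$ and the gradient bound for $t\ge1$, the map $x_1\mapsto u(x_1,\cdot)\in L^k[-4,4]$ is H\"older continuous. The two-point occupation density $v(x,y)$ of one path, one-sided or two-sided, is a linear combination of $u(x)u(y)$, $u(x)u(y-x)$ and $u(y)u(x-y)$. So $v$ is a H\"older continuous function of $(x_1,y_1)$ near $0$, with values in $L^k([-2,2]^2)$. With one-dimensional approximate identities, put
$$
S(w,\eta,\eps)=\frac1{2w}\int_{-w}^w\int_{-1}^1\prod_{j=1}^k\Big(\int\rho_\eta(X_1^j(t)-x_1)\rho_\eps(X_2^j(t)-x_2)\,dt\Big)dx_2\,dx_1 .
$$
The mean of a product of two such variables is an averaged integral of the $k$-th power of a mollification of $v$. It converges when all parameters tend to $0$ in any manner. So $S(w,\eta,\eps)$ has a limit $S_0$ in $L^2$.

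Let first $w$, then $\eta$, then $\eps$ tend to $0$. Since $\rho_\eta(X_1^j(t))\,dt$ converges to the local time, $S_0=\widehat\ell([-1,1])$. Letting $\eta,\eps\to0$ first gives instead $S_w=\ell([-w,w]\times[-1,1])/2w$, and H\"older continuity yields $\|S_w-S_0\|_2\le Cw^\kappa$. Now scale by $A^{-n}$, with $w=r^{1-\alpha_2/\alpha_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, Case {\rm(II)}]
Suppose $I(\phi)=\infty$. Since $\theta>1$, the series $\sum(\phi(r_n)/r_n^D)^\theta$ still diverges when restricted to the indices with $\phi(r_n)\ge r_n^D/n$. Proposition~\ref{prop:div} for $\widehat X$ gives $\liminf r_n\widehat\ell([-r_n,r_n])/\phi(r_n)=0$ along these indices. Along them, the difference in Lemma~\ref{lem:trace} is a.s. $o(\phi(r_n))$, by the Borel--Cantelli lemma. So Lemma~\ref{lem:transfer}(b) applies.

For the convergent case we verify \eqref{eq:hyp}. Let $r=r_n$ be small. By Lemma~\ref{lem:trace} and Chebyshev's inequality, together with Theorem~\ref{th:tail} and Lemma~\ref{lem:rough}(a) for $\widehat X$, there is $\kappa_1>0$ such that
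\begin{equation}\label{eq:II}
\PP^*(\ell(Q_r)\le\eps r^D)\le C\eps^\theta,\qquad\pi(Q_r,\eps r^D)\le C\eps^\kappa\qquad\text{for }\eps\ge r^{\kappa_1}.
\end{equation}
Lemma~\ref{lem:rough}(a) for $X$ gives the second bound also for $\eps\le r^C$. By monotonicity in $\eps$ it then holds for all $\eps$, with a smaller $\kappa$. Using it with a fixed small $\eps$ in the first inequality of Lemma~\ref{lem:Sol}, we get $\bP_F(M\cap Q_{2r}\ne\emptyset)\le Cr^{2-D}$. Now \eqref{eq:Palm} and the second inequality of Lemma~\ref{lem:Sol} give
$$
|Q_r|\,\PP^*(\ell(Q_{3r})\le\eps r^D)\le\eps r^D\,\bP_F\big(M\cap Q_r\ne\emptyset,\ \ell(Q_{2r})\le\eps r^D\big)\le C\eps^{1+\kappa}r^2.
$$
For $\eps<r^{\kappa_1}$ we have $\eps^{1+\kappa}\le r^{\kappa\kappa_1/2}\eps^{1+\kappa/2}$. With \eqref{eq:II} this proves \eqref{eq:hyp}, and Proposition~\ref{prop:conv} applies.
\end{proof}

\section{Packing measure in the critical Case (III)}\label{sec5}

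Now $\gamma=1/\alpha_1$, that is, $k(H-1)=1/\alpha_2$. If $|X_2(t)|\ge1$, then the increment of $X_2$ over one half of $[0,t]$ is at least $1/2$ in modulus. This has probability at most $Ct$, so $\int_{|x_2|\ge1}p_t(x_1,x_2)\,dx_2\le Ct^{1-1/\alpha_1}$. Thus on $\{|x_2|\ge1\}$ both bounds in \eqref{eq:slice} gain a factor $\min(1,t^{1/k})$. It follows that $x_1\mapsto u(x_1,\cdot)$ is bounded and H\"older continuous in $L^k(\Sigma_1)$, where $\Sigma_s=\{s\le|x_2|<c^{1/\alpha_2}s\}$.

Let $w$ be small and put $h=w^{\alpha_1/\alpha_2}$. Since $u(Ax)=c^{1-H}u(x)$, for $|x_1|\le2w$ and $s$ an integer power of $c^{1/\alpha_2}$ we obtain
\begin{equation}\label{eq:shell}
\|u(x_1,\cdot)\|_{L^k(\Sigma_s)}\le C,\qquad\|u(x_1,\cdot)-u(0,\cdot)\|_{L^k(\Sigma_s)}\le C(h/s)^\kappa .
\end{equation}
The norm of $u(0,\cdot)$ in $L^k(\Sigma_s)$ is a positive constant. Scaling also shows that the integral of $u^k$ over $[-2w,2w]\times[-h,h]$ is at most $Cw$.

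\begin{lemma}\label{lem:crit}
{\rm(a)} Fix $b\in(1,\alpha_1/\alpha_2)$. In a grid of rectangles of width $w$ and height $w^b$, the $\bP_F$-mean number of rectangles meeting $M\cap F'$ is at most $C/(w|\log w|)$.

{\rm(b)} Let $w=2^{-n}$ and let $I,I'\subset(-2T,2T)$ be adjacent intervals of length $w$. Put $N(I)=\ell(I\times(-T,T))/w$. For large $n$,
$$
\bE_FN(I)^2\le Cn,\qquad\bE_F(N(I)-N(I'))^4\le Cn\log^2n .
$$
\end{lemma}

\begin{proof}
(a) Let $O=(-w,w)\times(-w^b,w^b)$. By \eqref{eq:shell} and the two facts after it, $\int_Ou^k\asymp\int_{2O}u^k\asymp w|\log w|$. By \eqref{eq:mom} and the Paley--Zygmund inequality, $\pi(O,\delta w|\log w|)\le1-\delta$. So Lemma~\ref{lem:Sol} gives $\bP_F(M\cap E\ne\emptyset)\le C|E|/(w|\log w|)$ for each rectangle $E$ of the grid that meets $F'$.

(b) Let $\|\cdot\|$ be the $L^k$ norm for the measure $dx/w$ on $[-2w,2w]\times[-2T,2T]$. Put $s=n^{C_1}h$ with $C_1$ large. Summing over the sets $\Sigma$, we find
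\begin{equation}\label{eq:three}
\|u\|^k\le Cn,\qquad\sup_y\|u1_{\{|x_2-y|\le3s\}}\|^k\le C\log n,\qquad\|(u-u(0,\cdot))1_{\{|x_2|>s\}}\|\le Cn^{-3}.
\end{equation}
For the middle bound, note that the band either lies in $\{|x_2|\le12s\}$ or meets a bounded number of the sets $\Sigma$. The first bound gives the second moment.

The fourth moment equals $\int v(z)^k\prod_{i\le4}\chi(z_i)\,dz_i/w$. Here $\chi=(1_I-1_{I'})\otimes1_{(-T,T)}$ and $v=\sum_\sigma\prod_{i=2}^4u(z_{\sigma(i)}-z_{\sigma(i-1)})$. Join two of the four points if their second coordinates differ by at most $s$, and split the integral according to the resulting graph.

Suppose no point is isolated. Then the graph has at most two components. Bound $v^k$ by $C\sum_\sigma\prod u^k$, and for each $\sigma$ integrate out the points from last to first. At least two of them lie within vertical distance $3s$ of an earlier point. So \eqref{eq:three} gives the bound $Cn\log^2n$.

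Suppose $z_i$ is isolated. In each factor $u$ that involves $z_i$, replace the first coordinate of the argument by $0$, and call the result $\tilde v$. Neither $\tilde v$ nor the graph depends on the first coordinate of $z_i$. So the integral with $\tilde v$ in place of $v$ vanishes. We have $|v^k-\tilde v^k|\le k|v-\tilde v|(v+\tilde v)^{k-1}$. By H\"older's inequality and \eqref{eq:three}, the error is at most $Cn^{-3}\cdot n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, Case {\rm(III)}]
If $\phi(r)/r$ is nondecreasing, then $\phi(r)\le Cr$ near $0$, and it suffices to treat $\phi(r)=r$. So assume that $\phi(r)/r$ is nonincreasing.

Suppose $I(\phi)<\infty$. Put $w_i=2^{-b^i}$, with $b$ as in Lemma~\ref{lem:crit}(a). Consider disjoint balls with radii in $(w_{i+1},w_i]$ and centres in one rectangle of width $w_i$ and height $w_{i+1}$. Each of them cuts from the horizontal midline of the rectangle a chord longer than its radius. So their radii sum to at most $3w_i$. By Lemma~\ref{lem:crit}(a), the largest possible contribution of this range of radii to a packing of $M\cap F'$ has mean at most
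$$
Cb^{-i}\frac{\phi(w_{i+1})}{w_{i+1}}\le C\int_{w_{i+2}}^{w_{i+1}}\frac{\phi(r)\,dr}{r^2\log^2r}.
$$
This is summable, so $\Pk(M\cap F')=0$ a.e., and Lemma~\ref{lem:transfer}(a) applies.

Suppose $I(\phi)=\infty$. Fix $\eps>0$ and put
$$
a_n=\min\{n,\ \eps2^n\phi(2^{-n})\},\qquad b_n=\max\{a_n,n^{0.9}\}.
$$
Both sequences are nondecreasing, and $\sum a_n/n^2=\infty$. (If $a_n=n$ infinitely often, this follows from monotonicity.) Summation by parts gives
\begin{equation}\label{eq:Abel}
\sum_n(b_n-b_{n-1})/n=\infty.
\end{equation}

Let $\bQ=\bP_F\otimes dx_1$ with $x_1\in(-T,T)$. Let $\widetilde\bQ$ be the measure obtained by replacing $dx_1$ with the projection of $\ell|_{F'}$ on the first axis. Put $N_n=N(I_n)$, where $I_n\ni x_1$ is dyadic of length $2^{-n}$. Then $N_n$ is the density of $\widetilde\bQ$ with respect to $\bQ$ on the $\sigma$-field generated by the paths and $I_n$. In particular it is a nonnegative $\bQ$-martingale. Let $\Delta_n$ be the larger of the two numbers $|N(I_n\pm2^{-n})-N_n|$, so that $|N_n-N_{n-1}|\le\Delta_n/2$. By Lemma~\ref{lem:crit},
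\begin{equation}\label{eq:Q}
\bQ(N_n>0)\le C/n,\qquad\bQ[N_n^2]\le Cn,\qquad\bQ[\Delta_n^4]\le Cn\log^2n .
\end{equation}

For large $n_0$ let $\tau=\inf\{n\ge n_0:N_n\le b_n\}$, which is $\bQ$-a.e. finite. On $\{\tau=n\}$ with $n>n_0$, either $N_n\ge b_{n-1}/2$ or $\Delta_n>b_{n-1}$. Hence
$$
\sum_{n>n_0}(b_n-b_{n-1})\,\bQ(\tau>n)\le\bQ[b_{\tau-1};\tau>n_0]\le2\bQ[N_\tau]+\sum_{n>n_0}b_{n-1}^{-3}\,\bQ[\Delta_n^4]<\infty .
$$
On the other hand, $\widetilde\bQ(\tau=\infty)^2\le\bQ[N_n;\tau>n]^2\le Cn\,\bQ(\tau>n)$ by the Cauchy--Schwarz inequality. In view of \eqref{eq:Abel}, $\widetilde\bQ(\tau=\infty)=0$. So $\widetilde\bQ$-a.e. $N_n\le b_n$ infinitely often.

Optional stopping and \eqref{eq:Q} also give
\begin{gather*}
\widetilde\bQ\big(N_m\le(2n)^{0.9}\text{ for some }m\in[n,2n]\big)\le(2n)^{0.9}\,\bQ(N_n>0)\le Cn^{-0.1},\\
\widetilde\bQ(N_n\le n,\ \Delta_n>n^{0.9})\le n\,\bQ(\Delta_n>n^{0.9})\le Cn^{-1.6}\log^2n .
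\end{gather*}
The first bound is summable along powers of $2$, and the second is summable. Since $b_n\le n$, we conclude that $\widetilde\bQ$-a.e. there are infinitely many $n$ with $\Delta_n\le n^{0.9}<N_n\le a_n$. For such $n$, if it is large and $x\in F'$ has first coordinate $x_1$,
$$
\ell(\ball(x,2^{-n}))\le2^{-n}(3N_n+2\Delta_n)\le5\eps\phi(2^{-n}).
$$
As $\eps$ is arbitrary, Lemma~\ref{lem:transfer}(b) completes the proof.
\end{proof}

\begin{remark}\label{rem:Jordan}
Let $d=2$, let $B$ be a Jordan block, and suppose $D=\alpha_1\gamma\ge1$. The convergent half of Case (I) used only Theorem~\ref{th:tail}, so it remains valid, with $\beta=1$. Together with \eqref{eq:D} it shows that the packing dimension of $M_k$ is again $D$. The divergent half used \eqref{eq:slab}, for which our argument needs $D<1$. We have not determined the exact test for these processes.
\end{remark}

\end{document}
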